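\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\rO}{\mathrm{O}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\FO}{\mathrm{FO}}
\newcommand{\LO}{\mathrm{LO}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rad}{rad}
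\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\form}[2]{\langle #1,#2\rangle}

\begin{document}

\title[First Occurrence and Periods of Residues]
{First Occurrence and Periods of Residual Eisenstein Series on
Symplectic Groups: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Jiang and Wu which relates the
first occurrence of a cuspidal representation $\sigma$ of
$\Sp_{2n}(\A)$ in a tower of even orthogonal groups to a pole of the
Eisenstein series induced from $\chi\otimes\sigma$, and to the periods
of its residue over symplectic and Jacobi subgroups. These periods turn
out to converge absolutely. We also show that the point $s=0$ has to be
excluded from the theorem, and that the accompanying formula for the
lowest occurrence index holds in general only as an inequality.
\end{abstract}
\maketitle

\section{Introduction}

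Let $F$ be a number field with adele ring $\A$, and let $\chi$ be a
character of $F^\times\backslash\A^\times$ with $\chi^2=1$. An
irreducible cuspidal automorphic representation $\sigma$ of
$\Sp_{2n}(\A)$ gives rise to an Eisenstein series on $\Sp_{2n+2}(\A)$
with datum $\chi\otimes\sigma$, and to theta lifts along each Witt tower
of even dimensional quadratic spaces of character $\chi$. Kudla and
Rallis (\cite{KR}) showed that poles of $L^S(s,\sigma\times\chi)$ force
certain of these lifts to be non-zero. The idea of using poles of the
Eisenstein series in this problem is due to M\oe glin (\cite{M}).
Ginzburg, Jiang and Soudry (\cite{GJS}) brought in periods of the
residues in the case of orthogonal groups.

The main theorem of Jiang and Wu
(\cite[Thms.~3.7, 3.8 and Cor.~3.9]{JW}) treats symplectic groups. It
says that a first occurrence in dimension $2j$ produces a pole at
$s_0=n+1-j$. If $s_0>0$, the residue has a non-zero theta-twisted period
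over a certain symplectic or Jacobi subgroup, while the periods of the
other residues, and those over larger subgroups of the same kind,
vanish. The proof in \cite{JW} integrates the truncated Eisenstein
series over the subgroup and decomposes the flag variety into orbits.
This leads to ten families of integrals, two constructions of local test
data and three convergence arguments. The later papers of Wu on
metaplectic and unitary groups (\cite{W1,W2}) follow the same plan, and
\cite{W3} surveys the results. We know of no shorter treatment.

In this paper we integrate the truncated Eisenstein series over the
\emph{whole} group, against the theta kernel at the first occurrence.
There is then a single orbit, and unfolding calls only for the constant
term of the kernel. It follows that the theta lifts of the residue at
$s_0$ are averages of theta lifts of $\sigma$, and that the other
residues lift to zero (Prop.~\ref{prop:key}). Periods are detected by
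Fourier coefficients of theta lifts, for $\sigma$ and for the residues
alike (Prop.~\ref{prop:dictionary}). The theorem
(Thm.~\ref{thm:main}) is read off from these two facts. All the
subgroups are handled at once, including Jacobi groups attached to
isotropic subspaces of any dimension, and the periods need no
regularisation.

The ingredients have well-known origins. The constant term is computed
as in Rallis' proof of the tower property (\cite{R}). The truncated
integral is of Maass--Selberg type, and its use for periods of residues
goes back to Jacquet and Rallis (\cite{JR}). The link between theta
series and residual representations is central to \cite{M}. For cusp
forms, the relation between Fourier coefficients and periods is that of
\cite{GJS} and \cite[Sec.~3.1]{JW}. What we add is the observation that
this relation applies to the residues too, which makes the orbit
analysis unnecessary. No result of \cite{JW} is used. Beyond the general
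theory of Eisenstein series and of the Weil representation, the proof
quotes only the cuspidality of the first occurrence and Li's
non-singularity theorem. Both are also used in \cite{JW}, and here they
serve only to determine the type of the subgroup.

Two assertions of \cite{JW} are false as stated, and we prove corrected
versions. First, there is no pole when $s_0=0$ (Rmk.~\ref{rmk:zero}).
Second, \cite[Thm.~3.10]{JW} asserts that the lowest occurrence index is
$2j$ when the largest positive pole is $n+1-j$. We prove the inequality
$\ge 2j$, which is the half that \cite{JW} deduces from periods. The
opposite inequality fails for an Ikeda lift of degree $6$
(Prop.~\ref{prop:example}).

Sec.~\ref{sec:notation} collects the standard facts that we need. In
Sec.~\ref{sec:periods} we state the main theorem and derive it from one
computation, carried out in Sec.~\ref{sec:computation}, and one
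estimate, proved in Sec.~\ref{sec:convergence}. Sec.~\ref{sec:LO} deals
with the lowest occurrence and plays no part in the proof of the main
theorem.

\section{Notation and Preliminaries}\label{sec:notation}

\subsection{Notation}

Fix a non-trivial character $\psi$ of $F\backslash\A$, and write
$[J]=J(F)\backslash J(\A)$ for an $F$-group $J$. The isometry group
$G(W)$ of a symplectic space $W$ acts on the right. Let $X$ be
symplectic of dimension $2n\ge2$, let $\sigma$ be an irreducible
cuspidal automorphic representation of $G(X)(\A)$, and form
$X_1=Fe^+\oplus X\oplus Fe^-$ by adding a hyperbolic plane. Let
$Q\subset G(X_1)$ be the stabiliser of $Fe^-$, with unipotent radical
$N$. Let $m(t)$ act by $t^{\pm1}$ on $e^\pm$ and trivially on $X$. With
$K$ a good maximal compact subgroup of $G(X_1)(\A)$, we use the Iwasawa
coordinates
\[
 g=u\,m(t)hk,\qquad H(g)=|t|,\qquad
 dg=|t|^{-2n-2}\,du\,d^\times t\,dh\,dk,
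\]
where $u\in N(\A)$, $t\in\A^\times$, $h\in G(X)(\A)$ and $k\in K$.
Unipotent quotients have volume $1$, and $t\mapsto\lambda=|t|$ carries
the measure on $[\GL_1]$ to $d\lambda/\lambda$. Fix a Siegel set $\fS$
covering $[G(X)]$ and a height $\|\cdot\|$ on $G(X)(\A)$.

Let $Y$ be an anisotropic quadratic space of even dimension, possibly
zero, with discriminant character $\chi$. Let $Y_a$ be the sum of $Y$
and $a$ hyperbolic planes. Put
\[
 s(a)=n+1-\tfrac12\dim Y_a .
\]

\subsection{Eisenstein Series}\label{sec:eis}

Let $\cA$ be the space of smooth $K$-finite functions $f$ on
$G(X_1)(\A)$ such that $f(um(t)g)=\chi(t)|t|^{n+1}f(g)$ and such that
$h\mapsto f(hk)$ lies in $\sigma$ for all $k\in K$. Put $f_s=H^sf$ and
$E(g,s,f)=\sum_\gamma f_s(\gamma g)$. Here and below, $\gamma$ runs over
$Q(F)\backslash G(X_1)(F)$. We use the following general facts
(\cite[II.1, IV.1, IV.3]{MW} and \cite[Sec.~1]{A1}).

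The series converges absolutely for $\Re s>n+1$, continues
meromorphically, and is holomorphic on $\Re s=0$. Its constant term
along $Q$ is $f_s+(M(s)f)_{-s}$, where $M(s)f$ is meromorphic with
values in a finite dimensional subspace of $\cA$. The poles at real
points $s_1>0$ are simple. The residues $\cE_{s_1}(\cdot,f)$ form an
admissible representation $\cE_{s_1}$, possibly zero, consisting of
square-integrable automorphic forms.

Fix a large $c>0$. The truncation $\Lambda^cE$ is meromorphic in $s$.
Away from the poles of $E(\cdot,s,f)$ it is holomorphic and rapidly
decreasing, locally uniformly in $s$. For $\Re s>n+1$ it is given by
\begin{equation}\label{eq:trunc}
 \Lambda^cE(g,s,f)=\sum_{H(\gamma g)\le c}f_s(\gamma g)
   -\sum_{H(\gamma g)>c}(M(s)f)_{-s}(\gamma g).
\end{equation}
For $s_1>0$ and $f^*=\res_{s=s_1}M(s)f$ we have
\begin{equation}\label{eq:tail}
 \cE_{s_1}(g,f)=\res_{s=s_1}\Lambda^cE(g,s,f)
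   +\sum_{H(\gamma g)>c}f^*_{-s_1}(\gamma g).
\end{equation}

\subsection{Theta Series and First Occurrence}\label{sec:theta}

For a symplectic space $W$ and an even dimensional quadratic space $V$,
let $\omega$ be the Weil representation of $G(W)(\A)\times\rO(V)(\A)$
attached to $\psi$, acting on the Schwartz space $\cS_{W,V}$. Write
$\varrho(w)$, $w\in(V\otimes W)(\A)$, for the Heisenberg operators and
$\vartheta$ for the theta functional. Put
$\theta_{W,V}(g,\Phi)=\vartheta(\omega(g)\Phi)$. We recall the two usual
mixed models (see \cite{R,MVW}).

Suppose that $V$ is the orthogonal sum of $V'$ and $a$ hyperbolic
planes, the $i$-th of which contains the isotropic vector $y_i\ne0$.
Then $\Phi\in\cS_{W,V}$ may be viewed as a Schwartz function
$x\mapsto\Phi(x)$ from $W(\A)^a$ to $\cS_{W,V'}$, and
\begin{equation}\label{eq:model1}
\begin{aligned}
 \vartheta(\Phi)&=\textstyle\sum_{x\in W^a}\vartheta(\Phi(x)),\\
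 (\omega(g)\Phi)(x)&=\omega(g)(\Phi(xg)),\\
 (\varrho(y_i\otimes w)\Phi)(x)&=\psi(\form{x_i}{w})\Phi(x),\\
 (\omega(z)\Phi)(x)&=\psi(\tr(z\form{x}{x}))\Phi(x).
\end{aligned}
\end{equation}
Here $\form{x}{x}=(\form{x_i}{x_j})$, and $z$ lies in the group
$\Alt_a$ of alternating matrices, suitably identified with a unipotent
subgroup of $\rO(V)$.

Likewise, $\Phi\in\cS_{X_1,V}$ may be viewed as a Schwartz function
$y\mapsto\Phi[y]$ from $V(\A)$ to $\cS_{X,V}$. In suitable coordinates
$u(w,\zeta)$ on $N(\A)$, with $w\in X(\A)$ and $\zeta\in\A$ central,
\begin{equation}\label{eq:model2}
\begin{aligned}
 \vartheta(\Phi)&=\textstyle\sum_{y\in V}\vartheta(\Phi[y]),\\
 (\omega(m(t)h)\Phi)[y]&=\chi_V(t)|t|^{\dim V/2}\,\omega(h)(\Phi[ty]),\\
 (\omega(u(w,\zeta))\Phi)[y]&=\psi(\zeta\form{y}{y})\,
     \varrho(y\otimes w)(\Phi[y]).
\end{aligned}
\end{equation}
The map $\Phi\mapsto\Phi[0]$ is onto $\cS_{X,V}$ and commutes with
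$\rO(V)(\A)$.

The theta lift to $\rO(Y_a)$ of a function $\varphi$ on $[G(W)]$ is
\begin{equation}\label{eq:lift}
 \theta^a(\eta,\varphi,\Phi)
 =\int_{[G(W)]}\varphi(g)\,\theta_{W,Y_a}(g,\omega(\eta)\Phi)\,dg,
 \qquad\eta\in\rO(Y_a)(\A).
\end{equation}
For $\beta\in\Alt_a(F)$, its $\beta$-th Fourier coefficient is
\[
 \theta^a_\beta(\varphi,\Phi)
 =\int_{[\Alt_a]}\theta^a(z,\varphi,\Phi)\,\psi(-\tr(z\beta))\,dz.
\]
For a space $\Pi$ of such functions, let $\cF_a(\Pi)$ be the set of
$\beta$ for which $\theta^a_\beta$ is not identically zero on
$\Pi\times\cS_{W,Y_a}$. Thus $\Pi$ has a non-zero lift to $\rO(Y_a)$
exactly when $\cF_a(\Pi)\neq\emptyset$.

The first occurrence index $\FO^Y_\psi(\sigma)$ is $\dim Y_r$ for the
least $r$ with $\cF_r(\sigma)\ne\emptyset$. Such an $r$ exists, and the
lift of $\sigma$ to $\rO(Y_r)$ is cuspidal (\cite[Ch.~I]{R}). By Li's
theorem (\cite{Li}), a non-zero cusp form on $\rO(Y_r)$ has a non-zero
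Fourier coefficient along $\Alt_r$ of the largest possible rank. Hence
\begin{equation}\label{eq:Li}
 \cF_r(\sigma)\text{ contains a matrix of rank at least }r-1.
\end{equation}
For $r\le1$ this is trivial.

\section{Periods and the Main Theorem}\label{sec:periods}

Throughout, $(W,\Pi)$ stands for $(X,\sigma)$ or for
$(X_1,\cE_{s_1})$ with $s_1>0$. For a subspace $U\subset W$, let
$J_U\subset G(W)$ be its pointwise stabiliser. This group is unimodular,
being an extension of a symplectic group by a unipotent one.

\begin{defn}
We say that $U$ \emph{distinguishes} $\Pi$ if
\begin{equation}\label{eq:period}
 \int_{[J_U]}\varphi(j)\,\theta_{W,Y}(j,\Psi)\,dj\ne0
\end{equation}
for some $\varphi\in\Pi$ and $\Psi\in\cS_{W,Y}$.
\end{defn}

These are the periods of \cite{JW}. Indeed, let $Z\subset X$ be
non-degenerate, let $L\subset Z$ be totally isotropic, and put
$U=Z^\perp\oplus L\subset X$. Then
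\[
 \dim U=\dim X-\dim Z+\dim L,\qquad \rad U=L,
\]
and the groups denoted there by $J(Z,L)$ and $J(Z_1,L)$ are the
pointwise stabilisers of this one subspace in $G(X)$ and in $G(X_1)$.

Call the pair $(\Pi,a)$ \emph{convergent} if $\Pi=\sigma$, or if
$\Pi=\cE_{s_1}$ and $s_1+s(a)>0$. The name is justified by the next
proposition, which is proved in Sec.~\ref{sec:convergence}.

\begin{prop}\label{prop:conv}
Let $(\Pi,a)$ be convergent. For $\varphi\in\Pi$, $\Psi\in\cS_{W,Y}$ and
a compact set $\Omega\subset G(W)(\A)$, put
$\mu_\Omega(g)=\sup_{g',g''\in\Omega}
|\varphi(gg')\theta_{W,Y}(gg'',\Psi)|$.
\begin{enumerate}
\item $\int_{[G(W)]}|\varphi(g)\theta_{W,Y_a}(g,\Phi)|\,dg$ is bounded
 by a continuous seminorm of $\Phi$.
\item $\int_{[G(W)]}\mu_\Omega(g)\sum_{x\in W^a}\alpha(xg)\,dg<\infty$
 for all $\alpha\ge0$ in $C_c^\infty(W(\A)^a)$.
\item $\mu_\Omega$ is integrable over $[J_U]$ whenever $\dim U\le a$.
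\end{enumerate}
\end{prop}

\subsection{Fourier Coefficients of Theta Lifts}

\begin{prop}\label{prop:dictionary}
If $(\Pi,a)$ is convergent, then
\[
 \cF_a(\Pi)=\{\form{x}{x}\ :\ x\in W^a,\
    \Span(x)\text{ distinguishes }\Pi\}.
\]
\end{prop}

\begin{proof}
Let $\varphi\in\Pi$ and $\Psi\in\cS_{W,Y}$. For $x\in W^a$ write
$J_x=J_{\Span(x)}$ and
\[
 P_x(g)=\int_{[J_x]}\varphi(jg)\,\theta_{W,Y}(jg,\Psi)\,dj .
\]
This is continuous in $g$ by Prop.~\ref{prop:conv}(3). For
$\alpha\in C_c^\infty(W(\A)^a)$, the formulae \eqref{eq:model1} give
\begin{equation}\label{eq:unfold}
\begin{aligned}
 \theta^a_\beta(\varphi,\alpha\otimes\Psi)
 &=\int_{[G(W)]}\varphi(g)\,\theta_{W,Y}(g,\Psi)
      \sum_{\form{x}{x}=\beta}\alpha(xg)\,dg\\
 &=\sum_x\int_{J_x(\A)\backslash G(W)(\A)}\alpha(xg)P_x(g)\,dg .
\end{aligned}
\end{equation}
The last sum is over the $G(W)(F)$-orbits of tuples with Gram matrix
$\beta$, and it converges absolutely by Prop.~\ref{prop:conv}(2).

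Suppose that $\beta\notin\cF_a(\Pi)$. The right side of
\eqref{eq:unfold} is the integral of $\alpha$ against a Radon measure
$\nu$ on $W(\A)^a$, namely the sum of the images of the measures
$P_x(g)\,dg$ under the continuous injections $g\mapsto xg$. So $\nu=0$.
By Witt's theorem a rational orbit is determined by the Gram matrix and
the linear relations among the $x_i$. Hence distinct rational orbits lie
in disjoint adelic orbits, and $\int_CP_x(g)\,dg=\nu(xC)=0$ for every
compact $C\subset J_x(\A)\backslash G(W)(\A)$. Thus $P_x(1)=0$ for all
$\varphi$, all $\Psi$ and all $x$ with Gram matrix $\beta$.

Conversely, suppose that $\Span(x)$ does not distinguish $\Pi$. We claim
that $P_x(g)=0$ for all $g$. Let $K_W$ be the chosen maximal compact
subgroup of $G(W)(\A)$. By admissibility, $\Pi$ is the space of
$K_W$-finite vectors in its $L^2$-closure. So it contains
$\int_{K_W}\kappa(k)\varphi(\,\cdot\,kg)\,dk$ for each $K_W$-finite
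function $\kappa$. The continuous function
\[
 k\mapsto\int_{[J_x]}\varphi(jkg)\,\theta_{W,Y}(j,\omega(g)\Psi)\,dj
\]
is therefore orthogonal to every $\kappa$. It vanishes, and $k=1$ gives
the claim. If this happens for all $x$ with Gram matrix $\beta$, then
\eqref{eq:unfold} is zero. The functions $\alpha\otimes\Psi$ span a
dense subspace of $\cS_{W,Y_a}$, so $\beta\notin\cF_a(\Pi)$ by
Prop.~\ref{prop:conv}(1).
\end{proof}

\subsection{Theta Lifts of Truncated Eisenstein Series}

For $f\in\cA$ and $\Phi\in\cS_{X_1,Y_a}$, put
$\Phi_k=(\omega(k)\Phi)[0]$ and
\[
 B(f,\Phi)=\int_K\int_{[G(X)]}f(hk)\,\theta_{X,Y_a}(h,\Phi_k)\,dh\,dk .
\]
Since $\Phi\mapsto\Phi_k$ commutes with $\rO(Y_a)(\A)$, the function
$\eta\mapsto B(f,\omega(\eta)\Phi)$ is an average of theta lifts of
$\sigma$. Its $\beta$-th Fourier coefficient is
\begin{equation}\label{eq:Bbeta}
 B_\beta(f,\Phi)=\int_K\theta^a_\beta\bigl(f(\,\cdot\,k),\Phi_k\bigr)\,dk .
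\end{equation}
The following is proved in Sec.~\ref{sec:computation}.

\begin{prop}\label{prop:key}
Assume that $\dim Y_a\le\FO_\psi^Y(\sigma)$.
\begin{enumerate}
\item As meromorphic functions of $s$,
\begin{multline}\label{eq:key}
 \int_{[G(X_1)]}\Lambda^cE(g,s,f)\,\theta_{X_1,Y_a}(g,\Phi)\,dg\\
 =\frac{c^{\,s-s(a)}}{s-s(a)}B(f,\Phi)
  -\frac{c^{-s-s(a)}}{s+s(a)}B(M(s)f,\Phi).
\end{multline}
\item If $s_1>0$ and $s_1+s(a)>0$, then
\[
 \theta^a(\eta,\cE_{s_1}(\cdot,f),\Phi)=
 \begin{cases}
  B(f,\omega(\eta)\Phi)&\text{if }s_1=s(a),\\
  0&\text{otherwise.}
 \end{cases}
\]
\item $B_\beta\ne0$ if and only if $\beta\in\cF_a(\sigma)$.
\end{enumerate}
\end{prop}

\subsection{Poles and Periods of Residues}

\begin{thm}\label{thm:main}
For an integer $r\ge0$ the following conditions are equivalent.
\begin{enumerate}
\item[(a)] $\FO_\psi^Y(\sigma)=\dim Y+2r$.
\item[(b)] Some subspace of dimension $r$ distinguishes $\sigma$, and no
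 subspace $U'$ with $\dim U'<r$ and $\dim\rad U'\le1$ does.
\end{enumerate}
Assume that they hold and put $s_0=s(r)$. Then $\sigma$ is distinguished
by some $U$ with $\dim U=r$ and $\dim\rad U\le1$. If $s_0\neq0$, then
$E(\cdot,s,f)$ has a pole at $s_0$ for some $f\in\cA$. If $s_0>0$, we
have in addition:
\begin{enumerate}
\item The pole is simple. For all $s_1>0$ and all $U\subset X_1$ with
 $\dim U\le r$, the periods \eqref{eq:period} of $\cE_{s_1}$ converge
 absolutely.
\item A subspace $U\subset X$ of dimension $r$ distinguishes $\cE_{s_0}$
 if and only if it distinguishes $\sigma$.
\item If $0<s_1\ne s_0$, no subspace of $X_1$ of dimension $r$
 distinguishes $\cE_{s_1}$.
\item If $s_1>0$, no subspace of $X_1$ of dimension less than $r$
 distinguishes $\cE_{s_1}$.
\end{enumerate}
\end{thm}

\begin{proof}
Write $\FO^Y_\psi(\sigma)=\dim Y+2r_0$. By
Prop.~\ref{prop:dictionary}, $r_0$ is the least dimension of a subspace
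that distinguishes $\sigma$. By \eqref{eq:Li}, some distinguishing
subspace is spanned by an $r_0$-tuple whose Gram matrix has rank at
least $r_0-1$. By minimality the tuple is a basis, so the radical has
dimension at most $1$. Hence (b) holds exactly when $r=r_0$.

Take $a=r$. By Prop.~\ref{prop:key}(3) there are $f$ and $\Phi$ with
$B(f,\Phi)\ne0$, so the first term on the right of \eqref{eq:key} has a
pole at $s_0$. Suppose that $s_0\ne0$ and that $E(\cdot,s,f)$ is
holomorphic at $s_0$. Then so are $M(s)f$ and the other two terms of
\eqref{eq:key}, a contradiction.

Now let $s_0>0$. For $s_1>0$ and $a\le r$ we have
$s_1+s(a)\ge s_1+s_0>0$. So (1) follows from Sec.~\ref{sec:eis} and
Prop.~\ref{prop:conv}(3). Since $\cF_a(\sigma)=\emptyset$ for $a<r$,
parts (2) and (3) of Prop.~\ref{prop:key} give, for $a\le r$,
\[
 \cF_a(\cE_{s_1})=
 \begin{cases}
  \cF_r(\sigma)&\text{if }(a,s_1)=(r,s_0),\\
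  \emptyset&\text{otherwise.}
 \end{cases}
\]
By Prop.~\ref{prop:dictionary}, the second line is (3) and (4).

For (2), let $\beta$ be the Gram matrix of a basis of $U$, and let $\Pi$
be $\sigma$ or $\cE_{s_0}$. The span of a linearly dependent $r$-tuple
does not distinguish $\Pi$. The independent $r$-tuples in $W$ with Gram
matrix $\beta$ form a single rational orbit, and distinction depends
only on the orbit, because $P_{x\delta}(1)=P_x(\delta)$ for
$\delta\in G(W)(F)$. So $U$ distinguishes $\Pi$ if and only if
$\beta\in\cF_r(\Pi)$, and this set is the same for both choices of
$\Pi$.
\end{proof}

The hypothesis of \cite[Thms.~3.7 and 3.8]{JW} implies (b), and that of
\cite[Cor.~3.9]{JW} is (a). The regularised periods used there coincide
with our convergent ones (Rmk.~\ref{rmk:reg}). So Thm.~\ref{thm:main}
contains all three statements, apart from the following case.

\begin{rmk}\label{rmk:zero}
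The condition $s_0\ne0$ is absent from \cite{JW}, but it is necessary,
since $E$ is holomorphic at $0$. The case $s_0=0$ does occur. For $n=1$
and $Y=0$, cuspidality shows that $X$ is the only subspace
distinguishing $\sigma$, so that $r=2$ and $s_0=0$.
\end{rmk}

\section{Computation of the Truncated Integral}\label{sec:computation}

We assume that $\dim Y_a\le\FO^Y_\psi(\sigma)$. The first step is
Rallis' computation.

\begin{lemma}\label{lem:constant}
For $\phi\in\sigma$ and $\Phi\in\cS_{X_1,Y_a}$,
\[
 \int_{[G(X)]}\phi(h)\int_{[N]}\theta_{X_1,Y_a}(uh,\Phi)\,du\,dh
 =\int_{[G(X)]}\phi(h)\,\theta_{X,Y_a}(h,\Phi[0])\,dh .
\]
\end{lemma}

\begin{proof}
Expand the theta series as a sum over $y\in Y_a$ by \eqref{eq:model2}.
Lemma~\ref{lem:bound} below and the rapid decay of $\phi$ allow us to
integrate term by term. The term $y=0$ gives the right side. The
integral over the centre of $N$ kills the terms with
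$\form{y}{y}\neq0$.

Let $y\ne0$ be isotropic. Then $a\ge1$, and $y$ lies in a hyperbolic
plane whose complement $V'$ is isometric to $Y_{a-1}$. View
$\xi=\Phi[y]\in\cS_{X,Y_a}$ in the model \eqref{eq:model1} for this
decomposition. The integral of the $y$-term over $[N]$ is
\[
 \int_{X\backslash X(\A)}\sum_{x\in X}
   \psi(\form{x}{w})\,\theta_{X,V'}(h,\xi(xh))\,dw
 =\theta_{X,V'}(h,\xi(0)).
\]
Its integral against $\phi$ is zero, as $\dim V'<\FO^Y_\psi(\sigma)$.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{prop:key}]
(1) Insert \eqref{eq:trunc} and unfold both sums to
$Q(F)\backslash G(X_1)(\A)$. For large $\Re s$ the unfolded integrals
converge absolutely, by Lemma~\ref{lem:bound} and the rapid decay of
cusp forms. Apply Lemma~\ref{lem:constant} to $\omega(m(t)k)\Phi$, whose
value at $y=0$ is $\chi(t)|t|^{\dim Y_a/2}\Phi_k$. The two factors
$\chi(t)$ cancel, and the exponent of $|t|$ is
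\[
 (\pm s+n+1)+\tfrac12\dim Y_a-(2n+2)=\pm s-s(a).
\]
The integral is therefore
\[
 B(f,\Phi)\int_0^c\lambda^{s-s(a)}\frac{d\lambda}{\lambda}
 -B(M(s)f,\Phi)\int_c^\infty\lambda^{-s-s(a)}\frac{d\lambda}{\lambda}.
\]
This is \eqref{eq:key} for large $\Re s$. Both sides are meromorphic,
because $\Lambda^cE$ is rapidly decreasing and the theta series has
moderate growth.

(2) We may take $\eta=1$. Integrate \eqref{eq:tail} against
$\theta_{X_1,Y_a}(g,\Phi)$. By Cauchy's formula, the first term
contributes the residue of \eqref{eq:key} at $s_1$. The second unfolds
as in (1), absolutely by Lemma~\ref{lem:bound} since $s_1+s(a)>0$, and
contributes
\[
 \frac{c^{-s_1-s(a)}}{s_1+s(a)}B(f^*,\Phi).
\]
This cancels the residue of the last term of \eqref{eq:key}. What
remains is the residue at $s_1$ of $c^{\,s-s(a)}B(f,\Phi)/(s-s(a))$, as
claimed.

(3) If $\beta\notin\cF_a(\sigma)$, then $B_\beta=0$ by \eqref{eq:Bbeta}.
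Conversely, let $B_\beta=0$. The integrand in \eqref{eq:Bbeta} is a
continuous function on
$(K\cap Q(\A))\backslash K=Q(\A)\backslash G(X_1)(\A)$. The $K$-finite
functions on this compact space are dense among the continuous ones, and
multiplication by them preserves $\cA$. Hence the integrand vanishes
identically. At $k=1$ we get
$\theta^a_\beta(f|_{G(X)(\A)},\Phi[0])=0$. Here $\Phi[0]$ is arbitrary,
and so is $f|_{G(X)(\A)}\in\sigma$, by Frobenius reciprocity. Thus
$\beta\notin\cF_a(\sigma)$.
\end{proof}

\section{On Convergence of the Periods}\label{sec:convergence}

\begin{lemma}\label{lem:bound}
Let $V$ be an even dimensional quadratic space and let
$\Omega\subset G(X_1)(\A)$ be compact. There are $R>0$ and a continuous
seminorm $p$ on $\cS_{X_1,V}$ such that
\[
 \sum_{y\in V}\bigl|\vartheta\bigl((\omega(um(t)hg)\Phi)[y]\bigr)\bigr|
 \le p(\Phi)\max(|t|,|t|^{-1})^{\dim V/2}\,\|h\|^R
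\]
for $u\in N(\A)$, $t\in\A^\times$, $h\in\fS$ and $g\in\Omega$. In
particular, $|\theta_{X_1,V}(um(t)hg,\Phi)|$ satisfies the same bound.
\end{lemma}

\begin{proof}
Compact sets act equicontinuously, so we may take $g=1$. Theta series on
the Jacobi group have moderate growth: for some continuous seminorm
$p_0$,
\[
 |\vartheta(\varrho(w)\omega(h)\xi)|\le p_0(\xi)\|h\|^R
 \qquad(w\in(V\otimes X)(\A),\ h\in\fS,\ \xi\in\cS_{X,V}).
\]
To see this, write $h=dh_0$ with $h_0$ in a fixed compact set and $d$ in
the diagonal torus, with real coordinates $d_1,\dots,d_n\ge1$ placed at
the infinite places. In the Schr\"odinger model on $V(\A)^n$, the left
side is at most $|d_1\cdots d_n|^{\dim V/2}$ times the sum of
$|\omega(h_0)\xi|$ over a translate of $V^nd$. This sum is bounded
uniformly in $d$ and in the translate.

By \eqref{eq:model2}, the sum in the lemma is thus at most
$|t|^{\dim V/2}\|h\|^R\sum_yp_0(\Phi[ty])$. Up to $F^\times$ and a
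compact set, $t$ is a positive real scalar at the infinite places. The
last sum is then that of a rapidly decreasing function over a lattice
dilated by $t$, so it is at most $p(\Phi)\max(1,|t|^{-\dim V})$.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{prop:conv}]
Let $\Theta(g)$ denote either of the functions
\[
 |\theta_{W,Y_a}(g,\Phi)|,\qquad
 \sup_{g''\in\Omega}|\theta_{W,Y}(gg'',\Psi)|\sum_{x\in W^a}\alpha(xg).
\]
For (1) and (2) we integrate $\Theta$ against
$\sup_{g'\in\Omega}|\varphi(gg')|$. In the first case all bounds below
are by continuous seminorms of $\Phi$. Since $\Theta$ has moderate
growth, the integral is finite for a rapidly decreasing $\varphi$. This
settles the case $\Pi=\sigma$, and for $\Pi=\cE_{s_1}$ it leaves only
the last sum in \eqref{eq:tail}.

Let $g=um(t)hk$ with $h\in\fS$. Right translation by $\Omega$ multiplies
$t$ and $h$ by elements of compact sets. So there is $c'>0$ such that,
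for every $A$,
\[
 \sup_{g'\in\Omega}|f^*_{-s_1}(gg')|\,1_{H(gg')>c}
 \ll_A|t|^{n+1-s_1}\|h\|^{-A}\,1_{|t|>c'} .
\]
The sum $\sum_x\alpha(xg)$ is a theta series for the split space of
dimension $2a$. In both cases, therefore, Lemma~\ref{lem:bound} gives
$\Theta(g)\ll|t|^{\dim Y_a/2}\|h\|^{R}$ for $|t|>c'$ and some $R$. After
unfolding the sum over $\gamma$, our integral is at most a constant
times
\[
 \int_{c'}^\infty\lambda^{-s_1-s(a)}\frac{d\lambda}{\lambda}
 \int_\fS\|h\|^{R-A}\,dh,
\]
which is finite for large $A$.

For (3), let $x\in W^a$ span $U$. Choose a compact neighbourhood $C$ of
$1$ in $G(W)(\A)$ and $\alpha\ge0$ positive on $xC$. Apply (2) to
$C^{-1}\Omega$, keep only the orbit of $x$, and unfold. This shows that
$\int_{[J_U]}\mu_{C^{-1}\Omega}(jg)\,dj$ is finite for some $g\in C$.
Finally, $\mu_\Omega(j)\le\mu_{C^{-1}\Omega}(jg)$.
\end{proof}

This completes the proof of Thm.~\ref{thm:main}.

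\begin{rmk}\label{rmk:reg}
The regularised period of \cite{JW} is the period of the first term of
\eqref{eq:tail} plus the residue at $s_1$ of the period of
$\sum_{H(\gamma g)>c}(M(s)f)_{-s}(\gamma g)$. The estimate above applies
to any element of $\cA$ in place of $f^*$, and is locally uniform in $s$
for $\Re s>-s(a)$. So this residue may be taken under the integral sign,
and the regularised period equals the integral in \eqref{eq:period}.
\end{rmk}

\section{On the Lowest Occurrence}\label{sec:LO}

Let $\LO_{\psi,\chi}(\sigma)$ be the minimum of $\FO^Y_\psi(\sigma)$
over all $Y$ of character $\chi$. Suppose that the series
$E(\cdot,s,f)$, $f\in\cA$, have a positive pole, and write the largest
one as $s_1=n+1-j$. It is asserted in \cite[Thm.~3.10]{JW} that $j$ is
an integer with $n/2\le j<n+1$ and that $\LO_{\psi,\chi}(\sigma)=2j$.
We first disprove the equality and then prove the rest.

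\subsection{A Counterexample}

Take $F=\Q$, $\chi=1$ and $n=6$. Let $\Delta$ be the normalised cusp
form of level one and weight $18$. By \cite[Thms.~3.2 and 3.3]{I} there
is a Siegel cusp eigenform of level one, degree $6$ and weight $12$ with
standard $L$-function
\[
 L(s,\sigma)=\zeta(s)\prod_{i=6}^{11}L(s+i,\Delta).
\]
Here $\sigma$ is an irreducible summand of the representation that it
generates, and Euler products are over the finite primes. The component
$\sigma_\infty$ is the holomorphic discrete series of weight $12$. The
component $\sigma_p\cong\sigma_p^\vee$ is the spherical constituent of
$I_p=\Ind(\mu_p\circ\det)$, induced from the Siegel parabolic subgroup.
The character $\mu_p$ is unramified, and it is unitary by Deligne's
bound for $\Delta$.

\begin{prop}\label{prop:example}
For this $\sigma$, some $E(\cdot,s,f)$ has a pole at $s=1$, so that
$2j\le12$. However, $\LO_{\psi,1}(\sigma)\ge14$.
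\end{prop}

\begin{proof}
On sections that are spherical at all primes, the Gindikin--Karpelevich
formula shows that $M(s)$ is the archimedean operator $M_\infty(s)$
multiplied by
\[
 \frac{L(s,\sigma)}{L(s+1,\sigma)}
 =\frac{\zeta(s)}{\zeta(s+1)}\cdot\frac{L(s+6,\Delta)}{L(s+12,\Delta)} .
\]
The Euler product for $L(s,\Delta)$ converges absolutely at $11$ and
$13$. The functional equation $s\leftrightarrow18-s$ then gives
$L(7,\Delta)\ne0$, so the displayed factor has a pole at $s=1$. Since
$\sigma_\infty$ is tempered, $M_\infty(s)$ is holomorphic and non-zero
for $\Re s>0$. Hence $M(s)$, and with it $E$, has a pole at $s=1$.

Suppose that $\sigma$ has a non-zero lift to $\rO(V)$, where $V$ has
trivial character and even dimension at most $12$. Non-vanishing
persists up the tower by Prop.~\ref{prop:dictionary}, so we may assume
that $\dim V=12$. Then for each place $v$, the representation
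$\sigma_v^\vee$ is a quotient of the local Weil representation attached
to $V_v$. The conservation relations (\cite[Thm.~1.10 and Sec.~7]{SZ})
say in particular that the local first occurrence indices in two
different Witt towers of even dimensional spaces with the same character
add up to at least $4n+4=28$. So $V_v$ is the \emph{only} space of
dimension $12$ and trivial character with which $\sigma_v^\vee$ occurs.

By \cite{KV}, the representation of the compact group $\rO(12)$ with
highest weight $(6,\dots,6)$ corresponds to the holomorphic or the
antiholomorphic discrete series of weight $12$, according to the sign of
the quadratic form. Thus $V_\infty$ is definite.

At a prime $p$, the Weil representation for the split space of dimension
$12$ is the linear action on $\cS(X(\Q_p)^6)$. Let $x_0$ be the standard
basis of the Lagrangian stabilised by the Siegel parabolic subgroup, and
consider
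\[
 \int_{\GL_6(\Q_p)}\alpha(Dx_0g)\,\mu_p(\det D)|\det D|^s\,d^\times D,
 \qquad\alpha\in\cS(X(\Q_p)^6).
\]
By \cite{GJ}, this is an entire multiple of
$\prod_{i=0}^5(1-\mu_p(p)p^{i-s})^{-1}$, and it equals this product when
$g=1$ and $\alpha$ is the characteristic function of the standard
lattice. The product is finite and non-zero at $s=7/2$. The value at
$s=7/2$ is therefore an intertwining map to $I_p$ whose image contains
the spherical vector. As $I_p$ is unitary, hence semisimple, $\sigma_p$
is a quotient of this image. Thus $V_p$ is split.

So $V$ is definite and split at every prime. It then contains a definite
even unimodular lattice of rank $12$. This is impossible, since the rank
of such a lattice is divisible by $8$ (\cite[Ch.~V]{S}).
\end{proof}

\begin{rmk}
The example contradicts \cite[Thm.~2.8(2)]{JW}. The proof given there
transports the pole to the Eisenstein series induced from
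$\GL_a\times G(X)$ for large $a$, by \cite[Prop.~2.1]{JW}. In our
example $L(9,\Delta)=0$, so $L(s,\sigma)$ is holomorphic at $s=1$ and
the pole of $E$ comes from the zero of $L(s+1,\sigma)$. The
corresponding factor for the larger series is
$L(s,\sigma)/L(s+a,\sigma)$, which has no pole at $s=1$ once $a\ge3$.
For related work on poles of $L$-functions attached to non-generic
parameters, see \cite{M2}.
\end{rmk}

\subsection{The Corrected Statement}

Part (1) of the next theorem uses only Thm.~\ref{thm:main}. Parts (2)
and (3) rest on the theorem of Kudla and Rallis
(\cite[Thm.~7.2.5]{KR}; see \cite{Y} for arbitrary number fields): if a
partial $L$-function $L^S(s,\sigma\times\chi)$ has a pole at $s'>0$,
then $\LO_{\psi,\chi}(\sigma)\le2n+2-2s'$.

Part (3) also uses Arthur's classification (\cite[Thm.~1.5.2]{A2}), in
the following form. A discrete automorphic representation of
$\Sp_{2n}(\A)$ has, at almost all places, the Satake parameters of an
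isobaric sum $\boxplus_i(\tau_i,b_i)$ on $\GL_{2n+1}$. Here $\tau_i$ is
unitary cuspidal,
$(\tau,b)=\tau|\cdot|^{(b-1)/2}\boxplus\dots\boxplus\tau|\cdot|^{(1-b)/2}$,
and $b_i$ is odd when $\tau_i$ is a character. The isobaric sum is
unique by \cite[Thm.~4.4]{JS}.

\begin{thm}\label{thm:LO}
Let $s_1=n+1-j$ be the largest positive pole.
\begin{enumerate}
\item $\LO_{\psi,\chi}(\sigma)\ge2j$.
\item Equality holds if some $L^S(s,\sigma\times\chi)$ has a pole at
 $s_1$. This is the case if all $\sigma_v$ are tempered.
\item $j$ is an integer and $n/2\le j<n+1$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By Thm.~\ref{thm:main}, a first occurrence in dimension $2j'<2j$
would give a pole at $n+1-j'>s_1$.

(2) Equality follows from (1) and the theorem of Kudla and Rallis. In
the tempered case the local intertwining operators and
$L^S(s+1,\sigma\times\chi)^{-1}$ are holomorphic for $\Re s>0$, so a
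positive pole of $M(s)$ is a pole of some $L^S(s,\sigma\times\chi)$.

(3) Let $\pi$ be an irreducible summand of $\cE_{s_1}$. Its isobaric sum
is that of $\sigma$ with $\chi|\cdot|^{\pm s_1}$ added. So
$\chi|\cdot|^{s_1}$ belongs to a factor $(\chi,b)$ with $b$ odd, and
$s_1$ is an integer. Let $d_\sigma(e)$ and $d_\pi(e)$ be the
multiplicities of $\chi|\cdot|^e$ in the two sums. The number of factors
$(\chi,2s_1-1)$ for $\sigma$ is
\[
 d_\sigma(s_1-1)-d_\sigma(s_1)=d_\pi(s_1-1)-d_\pi(s_1)+1\ge1 .
\]

Suppose that $j<n/2$. Then $2s_1-1>n+1$, so every other factor for
$\sigma$ has $b_i<n$ and contributes to $L^S(s,\sigma\times\chi)$ an
Euler product that converges absolutely at $s_1$. Hence
$L^S(s,\sigma\times\chi)$ has a pole at $s_1$ (compare
\cite[Sec.~2]{W3}), and $\sigma$ has a non-zero lift to some $\rO(V)$
with $\dim V=2j<n$. At a finite place $v$, the representation
$\sigma_v^\vee$ is then a quotient of $\cS(V_v^n)$. Every $n$-tuple in
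$V_v$ has a singular Gram matrix. So the cusp forms in $\bar\sigma$ have
no non-singular Fourier coefficient along the Siegel unipotent radical.
This is impossible, because non-zero cusp forms on symplectic groups
always have one, by the theorem of Howe extended in \cite{Li}.
\end{proof}

\end{document}
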